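\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\p{\partial}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Finite Order Invariants of Legendrian and Framed Knots]
{A Criterion for Legendrian and Framed Knots to Have the Same Finite Order Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed cooriented contact $3$-manifold we determine exactly when the groups of order $\leq n$ invariants of Legendrian and of framed knots are canonically isomorphic for all $n$ and all coefficient groups. This happens if and only if every value of the Euler class on a torus swept out by a self-homotopy of the knot is also attained on a torus swept out by a loop of diffeomorphisms of the manifold.

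In irreducible manifolds any failure of the isomorphism is visible in order one, with arbitrary nonzero coefficients. In reducible manifolds the answer can depend on the coefficients. We also show that every positive integer is the number of pseudo-Legendrian knot types in some framed knot type and pseudo-Legendrian homotopy class, which answers a question of Cahn and Chernov.
\end{abstract}
\maketitle

Throughout, $\cA$ is an Abelian group, $M$ is a connected oriented Riemannian $3$-manifold, and $C$ is a cooriented contact structure on $M$. Homology has integer coefficients unless others are indicated.

\section{Introduction}
The coorientation of $C$ frames every Legendrian curve. So a component $\cL$ of the space of Legendrian curves lies in a component $\cF$ of the space of framed curves, and finite order invariants of framed knots from $\cF$ restrict to finite order invariants of Legendrian knots from $\cL$. We study when this restriction is an isomorphism.

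D.~Fuchs and S.~Tabachnikov~\cite{FT} identified the graded groups of $\C$-valued invariants in the standard contact $\R^3$, and J.~W.~Hill~\cite{Hill} did so in $ST^*\R^2$. V.~Tchernov~\cite{T1} proved that the restriction is an isomorphism, with arbitrary coefficients, under two conditions on $\cF$. In~\cite{T2} he removed the first condition. The remaining one says that the Euler class of $C$ vanishes on all tori swept out by loops in $\cF$, and it holds for all tight contact structures. The same papers give examples where the isomorphism fails, in $S^1\times S^2$ and in circle bundles over nonorientable surfaces.

Later Tchernov~\cite{T3} showed that Legendrian knots always have the same finite order invariants as pseudo-Legendrian knots. P.~Cahn and V.~Chernov~\cite{CC} described the pseudo-Legendrian knots in a framed knot type in terms of its self-isotopies; see~\cite{CCC} for links. These results leave open whether finite order invariants actually see the difference between pseudo-Legendrian and framed knots when the Euler class does not vanish on the tori.

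Here we give a necessary and sufficient condition for every closed $(M,C)$ and every $\cL$ (Theorem~\ref{main}). It involves only the Euler class and the free homotopy class of the curves, and Proposition~\ref{compute} makes it explicit. Tchernov's condition turns out not to be necessary: for example, the isomorphism holds for every cooriented contact structure on $T^3$. On the other hand, if the Euler class of a contact structure on $S^1\times S^2$ is nonzero, then the isomorphism fails for every $\cL$ and every $\cA\neq0$.

Theorem~\ref{fine} treats the coefficient groups one at a time. It gives the full answer when $M$ is irreducible and when $\cA$ has torsion. One case with torsion free coefficients remains open, see Remark~\ref{open}.

Most of the work is the construction of Legendrian invariants that do not come from framed knots. Essential tori are detected by weighted counts of crossing changes. This technique goes back to P.~Kirk and C.~Livingston~\cite{KL}, Tchernov~\cite{T1} and R.~Schneiderman~\cite{Sch}. For essential spheres we need invariants of higher order, which we extract from twisted homology of the knot exterior in a finite cover of $M$. Torsion invariants of pseudo-Legendrian knots were considered earlier by R.~Benedetti and C.~Petronio~\cite{BP}.

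\section{Definitions and known results}

\subsection{Definitions}
A {\em curve\/} is an immersion $S^1\to M$, and a {\em framing\/} is a unit normal field along it. A {\em singular knot\/} is a curve whose only singularities are transverse double points. An invariant has {\em order\/} $\leq n$ if its alternating sum over the resolutions of any singular knot with $n+1$ double points is zero.

Fix components $\cL\subset\cF$ as above. Let $V_n^{\cL}$ and $W_n^{\cF}$ be the groups of $\cA$-valued order $\leq n$ invariants of Legendrian knots from $\cL$ and of framed knots from $\cF$. Let
$$\phi:W_n^{\cF}\to V_n^{\cL}$$
be the restriction. Put $\pi=\pi_1(M)$. Let $\gamma\in\pi$ represent the free homotopy class of the curves from $\cF$, and let $e\in H^2(M)$ be the Euler class of $C$. We write $Z(a)$ for the centralizer of $a\in\pi$, and put $Z=Z(\gamma)$. Commuting elements $a,b$ span a torus, whose class we denote by $a\wedge b$.

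A loop $\alpha$ in $\cF$ sweeps out a class $\sigma(\alpha)\in H_2(M)$. Let $G$ be the image of the homomorphism $\sigma:\pi_1(\cF)\to H_2(M)$. By the Smale--Hirsch theorem, $\cF$ is weakly equivalent to a component of the free loop space of $M\times SO(3)$. Hence $G$ consists of the classes of all singular tori with meridian homotopic to $\gamma$, and it contains all spherical classes.

A loop $\Psi$ of diffeomorphisms of $M$, based at the identity, drags $1$-cycles to $2$-cycles. This gives a homomorphism $\theta_\Psi:H_1(M)\to H_2(M)$. We put
$$E=e(G),\qquad E_0=\{e(\theta_\Psi[\gamma])\}_{\Psi},\qquad E_1=E_0+e(\pi_2(M)).$$
These are subgroups $E_0\subset E_1\subset E$ of $\Z$.

\begin{emf}\label{spheres}
If $M$ is closed, we write it as the connected sum of a manifold $M'$ and $r\geq0$ copies of $S^1\times S^2$, where $M'$ is a sum of irreducible manifolds. Let $S_1,\dots,S_r$ be the nonseparating spheres of the $r$ copies. Their classes form a basis of the group of spherical classes, and $H_2(M)=H_2(M')\oplus\langle S_1,\dots,S_r\rangle$. Sliding handles, we arrange that
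$$e(S_1)=d\geq0,\qquad e(S_2)=\dots=e(S_r)=0.$$
We put $d=0$ if $r=0$, and we put $k_i=S_i\cdot\gamma$.
\end{emf}

\subsection{Pseudo-Legendrian knots}
Let $\nu$ be the unit normal field that coorients $C$. A curve is {\em pseudo-Legendrian\/} if it is nowhere tangent to $\nu$. Such a curve is framed by the projection of $\nu$. Let $\cP$ be the component of the space of these curves that contains $\cL$.

\begin{thm}[Tchernov~\cite{T3}]\label{pseudo}
For all $n$ and $\cA$, restriction is an isomorphism from the group of order $\leq n$ invariants of pseudo-Legendrian knots from $\cP$ onto $V_n^{\cL}$.
\end{thm}

In a chart where $\nu=\p/\p z$, one can add to a pseudo-Legendrian curve $K$ two kinks of total writhe $0$ and total rotation number $2$. This operation does not change the framed isotopy class. It is invertible up to isotopy, and we denote its $i$-th power by $K\mapsto K^i$.

\begin{thm}[Cahn and Chernov~\cite{CC}]\label{torsor}
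The action $K\mapsto K^i$ of $\Z$ is transitive on the components of the space of pseudo-Legendrian curves in $\cF$, with stabilizer $\frac12E$. It is also transitive on the nonempty set of pseudo-Legendrian isotopy classes in any framed knot type. There the stabilizer consists of the numbers $\frac12e(\sigma(\alpha))$, where $\alpha$ runs over the framed self-isotopies of the knot.
\end{thm}

A framed knot type is called {\em simple\/} in~\cite{CC} if these two stabilizers coincide. The index of the second in the first is the number of pseudo-Legendrian knot types that lie in the given framed type and in $\cP$. We call it the {\em index\/} of the framed knot type.

\section{Isomorphism between the groups of order $\leq n$ invariants}

\subsection{The criterion}
The theorem of~\cite{T2} says that $\phi$ is an isomorphism if $E=0$. The exact condition is as follows.

\begin{thm}\label{main}
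Let $(M,C)$ be a closed manifold with a cooriented contact structure. Then $\phi$ is always injective, and the following statements are equivalent.
\begin{description}
\item[a] $\phi:W_n^{\cF}\to V_n^{\cL}$ is an isomorphism for all $n$ and all $\cA$.
\item[b] Every framed knot type in $\cF$ is simple.
\item[c] $E=E_0$.
\end{description}
\end{thm}

For the proof see Subsection~\ref{proofmain}. By~\cite{T1}, $\phi$ fails to be an isomorphism exactly when some element of $V_n^{\cL}$ distinguishes two knots from $\cL$ that are isotopic as framed knots. So the theorem also says when such pairs of knots exist.

\begin{prop}\label{compute}
Let $M$ be closed.
\begin{description}
\item[a] If $M$ is irreducible, then $E=\{e(\gamma\wedge z):z\in Z\}$, and $E_1=E_0$ consists of the numbers $e(\gamma\wedge z)$ with $z$ in the center of $\pi$.
\item[b] If $M$ is reducible, then $E_0=d\gcd(k_2,\dots,k_r)\Z$ and $E_1=d\Z$. Here the greatest common divisor of the empty set is $0$.
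\end{description}
\end{prop}

For the proof see Subsection~\ref{proofcompute}. The next theorem refines Theorem~\ref{main}.

\begin{thm}\label{fine}
Let $M$ be closed and let $\cA\neq0$.
\begin{description}
\item[a] If $E\neq E_1$, then $\phi$ is not surjective for any $n\geq1$.
\item[b] If $E=E_1$ and $\Hom(E/E_0,\cA)=0$, then $\phi$ is an isomorphism for all $n$. This statement also holds for noncompact $M$.
\item[c] If $E=E_1$ and $\Hom(E/E_0,\Tors\cA)\neq0$, then $\phi$ is not surjective for any sufficiently large $n$.
\item[d] Suppose that $E=E_1$ and $E/E_0\cong\Z$. If some $k_i$ is nonzero, or if $[\gamma]\in H_1(M)$ has finite order, then $\phi$ is not surjective for any sufficiently large $n$.
\end{description}
\end{thm}

For the proof see Subsections~\ref{proofb}--\ref{proofcd}.

\begin{rem}\label{open}
Theorem~\ref{fine} leaves one case undecided: $\cA$ is torsion free, $E=e(\pi_2(M))\neq0$, all the $k_i$ vanish, and $[\gamma]$ has infinite order in $H_1(M)$. In this case statement {\bf c} shows that the isomorphism fails over $\Z/p$ for every prime $p$. We do not know whether it fails over $\Z$. Theorem~\ref{main} is not affected by this.
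\end{rem}

\begin{cor}\label{irreducible}
Let $M$ be closed and irreducible, and fix $n\geq1$ and $\cA\neq0$. Then $\phi$ is an isomorphism if and only if at least one of the following holds:
\begin{description}
\item[1] $E=0$;
\item[2] $M=T^3$;
\item[3] $M$ is Seifert fibered over an orientable orbifold of positive genus, and $\gamma$ is a nonzero power of an element whose image in the orbifold group generates an infinite maximal cyclic subgroup.
\end{description}
\end{cor}

For the proof see Subsection~\ref{proofmain}.

\subsection{Examples}
Every even class in $H^2(M)$ is the Euler class of a cooriented contact structure, see~\cite{T1}. So the contact structures used below exist.

\begin{emf}
Let $M=S^1\times S^2$ and $e\neq0$. Then $E=E_1\neq0$ and $E_0=0$, and Theorem~\ref{fine}.{\bf d} applies to every $\gamma$. Thus the isomorphism fails for every $\cL$ and every $\cA\neq0$. The example in~\cite{T1} concerns the case where $\gamma$ generates $\pi$.

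Let $M$ be the sum of two copies of $S^1\times S^2$, with $d=2$ and $k_2=N\geq1$. Then $E=E_1$ and $E/E_0=\Z/N$. So $\phi$ is an isomorphism for all $n$ if and only if multiplication by $N$ is injective on $\cA$.
\end{emf}

All the indices found in~\cite{CC} are $1$ or $\infty$, and the question of whether other values occur is raised there.

\begin{cor}\label{index}
Every positive integer is the index of a framed knot type in some closed contact manifold.
\end{cor}

For the proof see Subsection~\ref{proofmain}.

\begin{rem}
Theorem~\ref{main} is false for open manifolds. For $M=\R^3\setminus\{0\}$ and $e\neq0$ we have $E_0=0\neq E$. But any knot can be translated so that the origin travels around one of its meridians, and this self-isotopy sweeps out a generator of $H_2(M)$. So all framed knot types are simple.
\end{rem}

\section{Proofs}

\subsection{Useful facts and lemmas}
Let $\cH\to\cF$ be the covering that corresponds to $\ker\sigma$. Its deck group is $G$, and we write the action as $K\mapsto\sigma K$ for $\sigma\in G$. Put $G_e=G\cap\ker e$.

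A (singular) knot in a covering of $\cF$ is a point lying over a (singular) knot. Isotopies and resolutions lift, so order $\leq n$ invariants make sense in any covering. The following proposition is a reformulation of Theorems~\ref{pseudo} and~\ref{torsor}.

\begin{prop}\label{reduction}
The group $V_n^{\cL}$ is isomorphic to the group of order $\leq n$ invariants of knots in $\cH$ that are fixed by $G_e$. Under this isomorphism $\phi$ is the inclusion of the invariants fixed by all of $G$.
\end{prop}

\begin{proof}
A framed curve $K$ carries an oriented orthonormal frame. Writing $\nu$ in this frame gives a loop in $S^2$. Let $\widehat\cF\to\cF$ be the $\Z$-covering whose points are curves together with a homotopy class of discs in $S^2$ bounded by this loop. Along a loop $\alpha$ in $\cF$ we get a map $T^2\to S^2$, and the pullback of $TS^2$ under it is the pullback of $C$. So the monodromy along $\alpha$ is $\frac12e(\sigma(\alpha))$, and each component of $\widehat\cF$ is a copy of $\cH/G_e$.

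For a pseudo-Legendrian curve the loop lies in a fixed half of a great circle. Hence the curve has a canonical lift to $\widehat\cF$. The frames of $K$ and of $K^1$ differ by two turns around a fiber of $SO(3)\to S^2$. The local framed isotopy between the two curves contracts these turns in $SO(3)$. The contraction projects to a sphere of degree $\pm1$, because $\pi_2(S^2)\to\pi_1(SO(2))$ is multiplication by $\pm2$. Thus the canonical lift turns $K\mapsto K^1$ into a fixed generator of the deck group.

The deck group acts transitively on the components of $\widehat\cF$, and on the isotopy classes of knots in $\widehat\cF$ over any framed knot type. The stabilizers are those of Theorem~\ref{torsor}. So the canonical lift is bijective both on components and on isotopy classes of knots.

Moreover, every singular knot in $\widehat\cF$ is isotopic to a canonical lift. Indeed, make it nowhere tangent to $\nu$, correct the framing by single kinks, and correct the sheet by $K\mapsto K^i$. Hence $\cP$ and $\cH/G_e$ have the same invariants of order $\leq n$, and Theorem~\ref{pseudo} finishes the proof.
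\end{proof}

In particular $\phi$ is injective. It is not surjective exactly when some order $\leq n$ invariant on $\cH$ is fixed by $G_e$ but not by $G$.

\begin{emf}\label{count}
{\em Counting crossing changes.}
Consider pairs that consist of a curve in $\cH$ and an unordered pair of distinct points of $S^1$ with the same image. A {\em weight\/} is a locally constant integer function $w$ on the space of such pairs. For a generic path $\beta$ in $\cH$, let $\Delta_w(\beta)$ be the sum of the weights of its crossing changes, taken with their signs.

In a generic two-parameter family of immersions, the double points form a compact oriented $1$-manifold whose boundary lies over the boundary of the family. So $\Delta_w(\beta)$ depends only on the homotopy class of $\beta$ with fixed ends. If $\Delta_w$ vanishes on loops, then its value on a path from a base knot to $K$ is an invariant of $K$ of order $\leq1$.
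\end{emf}

\begin{lem}\label{writhe}
There is an integer invariant $u_1$ of order $\leq1$ on $\cH$ such that $u_1(\sigma K)=u_1(K)+\sigma\cdot\gamma$ for all $\sigma\in G$.
\end{lem}

\begin{proof}
A generic loop $\alpha$ in $\cF$ gives an immersed torus in $M\times S^1$, and the framing trivializes its normal bundle. So twice the signed number of crossing changes equals the self-intersection number of the torus. Up to a universal sign this number is $2\sigma(\alpha)\cdot\gamma$. Now apply~\ref{count} with $w=1$ or $w=-1$.
\end{proof}

\begin{emf}\label{epsilon}
Let $M$ be closed. Using~\ref{spheres}, write $\sigma\in G$ as $\sigma'+\sum n_iS_i$ with $\sigma'\in H_2(M')$, and put $\varepsilon(\sigma)=e(\sigma')$. Then
$$e(\sigma)=\varepsilon(\sigma)+dn_1.$$
Note that $\sigma'\in G$, since the $S_i$ belong to $G$.

Under a loop $\alpha$ in $\cF$ the base point of the curve traces an element $z\in Z$, and every $z\in Z$ arises in this way. The component $\sigma'$ of $\sigma(\alpha)$ is $\gamma\wedge z\in H_2(\pi)=H_2(M')$. So we may also regard $\varepsilon$ as a homomorphism $Z\to\Z$.

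The group $H_2(M')$ is torsion free, so $\sigma'\neq0$ forces $\langle\gamma,z\rangle\cong\Z^2$. By the Kurosh theorem we may then assume that $1\neq\gamma\in\pi_1(Y)$ for an aspherical prime summand $Y$ of $M$. In this case $Z\subset\pi_1(Y)$ and all the $k_i$ vanish.
\end{emf}

\subsection{Proof of Proposition~\ref{compute}}\label{proofcompute}
Let $M$ be irreducible. If $H_2(M)=0$, there is nothing to prove. Otherwise $M$ is Haken, and the formula for $E$ follows from~\ref{epsilon}. By Hatcher's theorems~\cite{H1,H2}, the inclusion of the diffeomorphism group of $M$ into the space of its self-homotopy equivalences is a homotopy equivalence. So the traces of the base point under loops of diffeomorphisms are exactly the central elements of $\pi$. This proves {\bf a}.

Let $M$ be reducible. Then either $M=S^1\times S^2$ or $\pi$ has trivial center. In both cases $\theta_\Psi$ takes spherical values. The loop $\Psi$ defines a diffeomorphism of $M\times S^1$, which preserves the intersection form. Applying this to the classes $x\times S^1$ and $y\times S^1$ gives $\theta_\Psi(x)\cdot y=-\theta_\Psi(y)\cdot x$. Hence $\theta_\Psi$ is an integer combination of the maps
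$$\theta_{ij}(x)=(S_i\cdot x)S_j-(S_j\cdot x)S_i.$$

Each $\theta_{ij}$ is realized by the three-dimensional analogue of the barbell construction of~\cite{BG}. Join $S_i$ to $S_j$ by an arc. A regular neighborhood of the union is a ball $B$ with two small balls $B_i,B_j$ removed. By isotopy extension there is a family of diffeomorphisms of $B$, parametrized by a disc $D^2$, with the following properties:
\begin{itemize}
\item all of them are the identity near $\p B$ and near $B_j$;
\item near $B_i$ they are translations, which are trivial over $\p D^2$;
\item the center of $B_i$ sweeps out a sphere of degree one around $B_j$;
\item the diffeomorphism over the base point of $\p D^2$ is the identity.
\end{itemize}
Restricting to $\p D^2$ and extending by the identity, we get a loop $\Psi$ of diffeomorphisms of $M$. The map $\theta_\Psi$ takes values in $\langle S_i,S_j\rangle$, so it is a multiple of $\theta_{ij}$.

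A loop dual to $S_i$ meets the neighborhood in one arc, which goes from $\p B$ to $\p B_i$. The cycle that this arc sweeps out over $\p D^2$ is homologous in $B\setminus B_j$, up to sign, to the sphere that its end point sweeps out over $D^2$. So $\theta_\Psi=\pm\theta_{ij}$. Evaluating $e$ on the classes $\theta_{ij}[\gamma]$ gives {\bf b}. \qed

\subsection{Proof of statement b of Theorem~\ref{fine}}\label{proofb}
By Proposition~\ref{reduction}, the cyclic group $E=G/G_e$ acts on $V_n^{\cL}$, and we have to show that the action is trivial. A loop of diffeomorphisms gives a framed self-isotopy of every knot. Hence $E_0$ acts trivially.

Let $\sigma$ be a spherical class, and let $K$ be a singular knot with $n$ double points. By the relative Smale--Hirsch theorem, $\sigma$ is swept out by a loop in $\cF$ that moves only a small arc of $K$ away from the double points. Generically this loop passes through finitely many singular knots with $n+1$ double points. So an invariant $x$ of order $\leq n$ has the same alternating sum on $K$ and on $\sigma K$. In other words, $x\circ\sigma-x$ has order $\leq n-1$, and it is zero if $n=0$.

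Since $E=E_0+e(\pi_2(M))$, a generator of $E$ acts on $V_n^{\cL}$ by an automorphism $\tau$ with $(\tau-1)^{n+1}=0$. The hypothesis says that $N=[E:E_0]$ is finite and that multiplication by $N$ is injective on $\cA$. If $\tau\neq1$, there is an $x$ such that $y=(\tau-1)x$ is nonzero and is fixed by $\tau$. Then $0=\tau^Nx-x=Ny$, a contradiction. \qed

\subsection{Proof of statement a of Theorem~\ref{fine}}
We start with a lemma on centralizers.

\begin{lem}\label{centralizer}
Let $M$ be closed and irreducible, and let $E\neq0$. Then $Z$ is finitely generated. Moreover there is a homomorphism $\psi:\pi\to\Z$, and there are elements $a\in\pi$ with $|\psi(a)|$ arbitrarily large, such that $\varepsilon(Z\cap Z(a))\subset E_0$.
\end{lem}

\begin{proof}
The manifold $M$ is aspherical and $b_1(M)>0$. Unless stated otherwise, $\psi$ is any nonzero homomorphism. Note that $\psi$ is unbounded on the complement of any proper subgroup.

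We use the description of centralizers in~\cite[Section~2.5]{AFW} and~\cite{Fr}. A noncyclic centralizer of a nontrivial element is conjugate either to the group of a JSJ torus or to a centralizer in the group of a Seifert piece. Centralizers in Seifert groups are finitely generated. Hence so is $Z$.

{\em Case 1: $M$ is not Seifert fibered.} Since $Z$ is not cyclic, the JSJ decomposition is nontrivial. The group $\pi$ has no global fixed point in the Bass--Serre tree, so it contains a hyperbolic element $b$, see~\cite{Se}.

We claim that $\psi$ is nonzero on some hyperbolic element. Take $c$ with $\psi(c)\neq0$. We may assume that $\psi(b)=0$ and that $c$ is elliptic. If $c$ fixes a ray of the axis of $b$, then one of $cb^{\pm1}$ translates this ray into itself and so is hyperbolic. Otherwise the fixed trees of $c$ and of $b^kcb^{-k}$ are disjoint for large $k$, and the product of these two elements is hyperbolic. This proves the claim.

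Let $a$ be a high power of such an element. If $z\in Z$ and $\varepsilon(z)\neq0$, then $Z(z)$ is not cyclic. So $Z(z)$ fixes a vertex and does not contain $a$. Hence $\varepsilon(Z\cap Z(a))=0$.

{\em Case 2: $M$ is Seifert fibered over a hyperbolic orbifold, or is a nontrivial circle bundle over $T^2$.} Let $f$ be the regular fiber and put $\Gamma=\pi/\langle f\rangle$. If the image of $g\in\pi$ in $\Gamma$ has infinite order, then every element of $Z(g)$ has a nonzero power in $\langle g,f\rangle$.

(i) {\em The base is orientable and $\gamma\notin\langle f\rangle$.} The center of $\pi$ is $\langle f\rangle$. The group $Z$ is the preimage of the maximal cyclic subgroup of $\Gamma$ that contains the image of $\gamma$. It is Abelian, and it is the centralizer of each of its noncentral elements. So $Z\cap Z(a)=\langle f\rangle$ for every $a\notin Z$, and $\varepsilon(\langle f\rangle)=E_0$.

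(ii) {\em The base is orientable and $\gamma\in\langle f\rangle$.} Then $Z=\pi$, and $\varepsilon$ is a nonzero homomorphism that factors through $\Gamma$. Since $b_1(\Gamma)$ is even, there are $\psi:\Gamma\to\Z$ and $a\in\ker\varepsilon$ with $\psi(a)\neq0$. We may replace $a$ by a high power. The homomorphism $\varepsilon$ vanishes on $\langle a,f\rangle$, and hence on $Z(a)$.

(iii) {\em The base is nonorientable.} Then $\psi(f)=0$. Take $a$ with $afa^{-1}=f^{-1}$ and with $|\psi(a)|$ large. Then $\langle a,f\rangle$ is the group of the Klein bottle, and the centralizer of $a$ in it is $\langle a\rangle$. So if $1\neq z\in Z\cap Z(a)$, some power of $z$ equals $a^j$ with $j\neq0$. Since $\gamma$ commutes with $a^j$, a nonzero power of $\gamma$ lies in $\langle a,f\rangle$. Thus a nonzero multiple of $\gamma\wedge z$ comes from $H_2(\langle a,f\rangle)=0$, and $\varepsilon(z)=0$.

{\em Case 3: the remaining Seifert manifolds.} The base is Euclidean, so $\pi$ is virtually nilpotent. By Stallings' fibration theorem $M$ is a torus bundle. Write $\pi=\Z^2\rtimes\langle s\rangle$, where $s$ acts by $A\in SL_2(\Z)$, and let $\psi$ be the projection to $\langle s\rangle$.

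If $1$ is an eigenvalue of $A$, then $M$ is a circle bundle over $T^2$. By Case 2 we may then assume that $M=T^3$, where $E=E_0$ and any $a$ will do.

Otherwise put $a=s^k$ with $k\equiv1\pmod{12}$. Then $1$ is not an eigenvalue of $A^k$, so $Z(a)=\langle s\rangle$. Suppose that $s^j$ commutes with $\gamma=vs^i$, where $v\in\Z^2$. Then $\gamma\wedge s^j=v\wedge s^j$. By the Wang sequence, $H_2(M)\cong\Z$ is generated by the fiber. The endomorphism of $\pi$ that doubles $\Z^2$ and fixes $s$ multiplies the class of the fiber by $4$ and multiplies $v\wedge s^j$ by $2$. So $v\wedge s^j=0$, and $\varepsilon(Z\cap Z(a))=0$.
\end{proof}

\begin{prop}\label{orderone}
Let $M$ be closed, and let $\chi$ be the reduction of $\varepsilon$ modulo a subgroup of $\Z$. If $M$ is irreducible, assume that this subgroup contains $E_0$. Suppose that $\chi\neq0$. Then there are an integer invariant $u$ of order $\leq1$ on $\cH$, defined by a weight and fixed by $\ker\chi$, and a knot $K_1\in\cH$ such that for $\sigma\in G$
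$$u(\sigma K_1)=\begin{cases}1&\text{if }\chi(\sigma)=0,\\0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
Let $Y$ be the summand from~\ref{epsilon}. If $M$ is reducible, choose the base knot $K_0$ inside the punctured copy of $Y$ in $M$.

A path in $\cF$ from $K_0$ to a curve $K$ determines a lift $\tilde K:\R\to\tilde M$ to the universal cover, with $\tilde K(t+1)=\gamma\tilde K(t)$. At a double point we have $\tilde K(t')=b\tilde K(t)$ for some $t<t'<t+1$ and $b\in\pi$. We call $b$ the {\em label\/} of the double point. It is well defined up to the equivalence relation generated by $b\sim\gamma b^{-1}$. When $M$ is reducible, we enlarge this relation by adding $b\sim b^{-1}$. Preceding the path by a loop with trace $z\in Z$ conjugates all labels by $z$.

We will find $a\in\pi$ with the following two properties.
\begin{enumerate}
\item If $z\in Z$ and $zaz^{-1}\sim a$, then $\chi(z)=0$.
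\item The group $\pi_1(\cF)$ is generated by loops along which, for every $z\in Z$, the signed number of crossing changes with label equivalent to $zaz^{-1}$ is zero.
\end{enumerate}

Given such an $a$, put $w=1$ on the labels equivalent to some $zaz^{-1}$ with $\chi(z)=0$, and put $w=0$ on all other labels. This is a weight on $\cH$, and it is fixed by $\ker\chi$. By (2), $\Delta_w$ vanishes on every lift of every loop in $\cF$, whether the lift is closed or not. So $w$ defines an invariant $u$ that is fixed by $\ker\chi$ and vanishes on all lifts of $K_0$. Let $K_1$ be obtained from $K_0$ by a finger move with one positive crossing change, whose label is $a$. By (1), $u(\sigma K_1)$ has the required values.

{\em Let $M$ be irreducible.} Then $\pi_1(\cF)\cong Z\times\Z/2$ is finitely generated, and only finitely many labels occur along a finite set of generic generating loops. On the labels equivalent to conjugates of $a$, the homomorphism $\psi$ takes only the values $\psi(a)$ and $\psi(\gamma)-\psi(a)$. So (2) holds for the element $a$ of Lemma~\ref{centralizer} once $|\psi(a)|$ is large.

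We may also assume that these two values are different. Then $zaz^{-1}\sim a$ implies $zaz^{-1}=\gamma^ia\gamma^{-i}$ for some $i$. Hence $\gamma^{-i}z\in Z\cap Z(a)$ and $\varepsilon(z)\in E_0$. This gives (1).

{\em Let $M$ be reducible.} Then $\pi=\pi_1(Y)*\pi''$ with $\pi''\neq1$. Take $1\neq a\in\pi''$. Its equivalence class is $\langle\gamma\rangle a^{\pm1}\langle\gamma\rangle$. By the uniqueness of normal forms, $zaz^{-1}\sim a$ implies $z\in\langle\gamma\rangle$. This gives (1).

The group $\pi_1(\cF)$ is generated by loops of two kinds. Loops of the first kind stay in the punctured $Y$. They realize all traces $z\in Z$ and the factor $\Z/2$ that comes from $SO(3)$. Their labels lie in $\pi_1(Y)$, so they do not contribute to the sums in (2).

Loops of the second kind come from $\pi_2(M)$. As a $\pi$-module this group is generated by embedded spheres $S$ that miss $K_0$. So we may use the following loops: push a finger of $K_0$ along an embedded path to $S$, sweep the tip of the finger over $S$ inside a collar of $S$, and pull the finger back.

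Each time the path passes through the collar, it leaves there two parallel, oppositely oriented strands. The tip crosses them with total signs $1$ and $-1$. One of the strands precedes the tip and the other follows it, so the labels are $b$ and $b^{-1}$ for some $b$. These labels are equivalent, and the contributions cancel. (Compare the formulas for the Dax invariant in~\cite{Ko}.) All other crossing changes have label $1$. This gives (2).
\end{proof}

To prove statement {\bf a}, let $\chi$ be $\varepsilon$ modulo $E_1$. By~\ref{epsilon} it equals $e$ modulo $E_1$, so it is nonzero and vanishes on $G_e$. The product of $u$ and a nonzero element of $\cA$ is then fixed by $G_e$ but not by $G$. Proposition~\ref{reduction} finishes the proof. \qed

\subsection{Invariants from twisted homology}\label{twisted}
Let $M$ be closed and reducible, with $d>0$. We work in two settings at once. In each of them we define a covering $q:\hat M\to M$ of finite degree $D$, a ring $R$ with elements $m$ and $h$, and a loop $g$ in $M$. For every knot $K\in\cH$ we also define a rank one local system $\rho_K$ over $R$ on the exterior $X_K$ of the link $q^{-1}(K)$. It sends all meridians to $m$, and $m-1\in hR$.

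\begin{emf}\label{settingp}
{\em Setting $(p)$: a prime $p$ divides all the $k_i$.}
The class in $H^2(M;\Z/p)$ dual to $[\gamma]$ vanishes on spheres. So it comes from $H^2(\pi;\Z/p)=H^2(\pi_1(M');\Z/p)$.

Fundamental groups of compact $3$-manifolds are good in the sense of Serre. This is a theorem of Cavendish, based on work of Agol, Wise, and Wilton and Zalesskii; see~\cite{AFW}. In particular, our class vanishes on some normal subgroup of finite index in $\pi_1(M')$. Let $q$ correspond to the preimage of this subgroup under the projection $\pi\to\pi_1(M')$. Then $q^{-1}(K_0)$, for a base knot $K_0\in\cH$, bounds a $2$-chain $B$ modulo $p$.

Let $g$ be the circle factor of the first summand $S^1\times S^2$, so that $\sigma\cdot g=n_1$. It lifts to $D$ closed loops, which are dual to the $D$ lifts of $S_1$. Adding multiples of these spheres to $B$, we arrange that $B$ has zero intersection number with every lift of $g$.

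A path in $\cH$ from $K_0$ to $K$ sweeps out a $2$-chain $W$. Put $B_K=B+q^{-1}(W)$. Up to boundaries it does not depend on the path. With $\zeta=\exp(2\pi i/p)$ put
$$R=\Z[\zeta],\qquad m=\zeta,\qquad h=\zeta-1,\qquad \rho_K(y)=\zeta^{B_K\cdot y}.$$
Then $\rho_{\sigma K}(y)=\zeta^{\sigma\cdot q(y)}\rho_K(y)$. If a loop in $M\setminus K$ is homotopic to $g$ in $M$, then $\rho_K$ takes the same value on all its lifts.
\end{emf}

\begin{emf}\label{setting0}
{\em Setting $(0)$: $k[\gamma]=0$ in $H_1(M)$ for some $k\geq1$.}
Let $q$ be the identity. Choose an integral chain $B$ with $\p B=kK_0$, and put $B_K=B+kW$. With $H=H_1(M)/\Tors$ put
$$R=\Z[s^{\pm1}][H],\qquad m=s^k,\qquad h=s-1,\qquad \rho_K(y)=s^{B_K\cdot y}[y].$$
Then $\rho_{\sigma K}$ is the composition of $\rho_K$ with the $\Z[s^{\pm1}]$-algebra automorphism $x\mapsto s^{k\sigma\cdot x}x$, $x\in H$. Let $g$ be a loop dual to $e$, so that $\sigma\cdot g=e(\sigma)$. Its class $x_0\in H$ is nontrivial.
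\end{emf}

Let $\mu$ be a meridian of $q^{-1}(K)$. The group $\pi_1(X_K)$ has a presentation of deficiency one with $\mu$ among the generators. Deleting the column of $\mu$ from its Fox matrix gives a square presentation matrix of $H_1(X_K,\mu;\rho_K)$. Its determinant $\delta(K)$ generates the Fitting ideal of this module, so it is well defined up to a unit of $R$. The choice of $\mu$ does not matter: in setting $(0)$ all meridians are conjugate, and in setting $(p)$ the module equals $H_1(X_K;\rho_K)$. Put
$$I(K)=\Nm(\delta(K))^2\in\Z\quad\text{in setting }(p),\qquad
I(K)=\delta(K)\overline{\delta(K)}\in R\quad\text{in setting }(0).$$
Here $\Nm$ is the norm of the cyclotomic field, and the bar inverts $s$ and the elements of $H$. In both settings $I$ is an invariant of knots in $\cH$ with no indeterminacy.

The next lemma is a twisted version of the fact that the coefficients of the Conway polynomial have finite order~\cite{BN}.

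\begin{lem}\label{finite}
The alternating sum of $I$ over the resolutions of a singular knot with $n$ double points lies in $h^nR$.
\end{lem}

\begin{proof}
Let $X$ be the exterior of the preimage of the singular knot. Its Euler characteristic is $-nD$. So $\pi_1(X)$ has a presentation of deficiency $nD+1$ with a meridian among the generators. The exterior of each resolution is obtained from $X$ by attaching one $2$-handle at each of the $nD$ double points, and the local systems of all resolutions agree on $X$.

At a double point the two resolutions give Wirtinger relators $ac^{-1}$ and $b^{-1}abc^{-1}$, where $a,b,c$ are meridians. The local system sends $a,b,c$ to $m$, and $m\equiv1\pmod h$. So the Fox derivatives of the two relators are congruent modulo $h$.

Index the resolutions by $(t_1,\dots,t_n)\in\{0,1\}^n$. Their presentation matrices then have the form $A+\sum ht_iA_i$. The Galois conjugates of $h$ in setting $(p)$, and $\bar h$ in setting $(0)$, are multiples of $h$. Hence $I$ is a polynomial over $R$ in $ht_1,\dots,ht_n$. The alternating sum kills every monomial that misses one of the variables, and the remaining monomials are divisible by $h^n$.
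\end{proof}

\begin{emf}\label{twist}
{\em Twisting.}
Let $c\subset M\setminus K$ be a link that is an unlink in $M$, and suppose that $\rho_K$ is trivial on each component of $q^{-1}(c)$. The $1/N$ surgery on $c$ does not change $M$. It changes $K$ to a knot $K_N$ by inserting $N$ full twists in each of several disjoint balls.

One full twist can be inserted by crossing each pair of strands in the ball once. Repeating this homotopy $N$ times, and carrying the framing along, we regard $K_N$ as a knot in $\cH$. The label of a crossing change in the ball depends only on the two strands. So the invariant $u$ of Proposition~\ref{orderone} satisfies
\begin{equation}\label{congruence}
u(\sigma K_N)\equiv u(\sigma K)\pmod N\qquad\text{for all }\sigma\in G.
\end{equation}

Let $X'$ be the exterior of $q^{-1}(c)$ in $X_K$, and let $\mu_i,\ell_i$ be the meridians and the preferred longitudes of the components of $q^{-1}(c)$. Then $X_{K_N}$ is the filling of $X'$ along the curves $\mu_i+N\ell_i$. The restriction of $\rho_K$ to $X'$ extends over this filling. The extension agrees with $\rho_{K_N}$ outside the preimages of the balls, including on the meridians of the knot. Hence it equals $\rho_{K_N}$.
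\end{emf}

\begin{lem}\label{nonzero}
For every knot $K\in\cH$ there is an unlink $c$ as in~\ref{twist} such that, for all large $N$, we have $\delta(\sigma K_N)\neq0$ for all $\sigma\in G$.
\end{lem}

\begin{proof}
In setting $(p)$ there are only finitely many local systems $\rho_{\sigma K}$, and they are unitary. In setting $(0)$ it suffices to treat $\sigma=0$. There we specialize $H$ to $1$ and $s$ to a unit complex number with $s^k\neq1$. So we have finitely many unitary characters $\rho$ of $\Pi=\pi_1(X_K)$, each sending the meridians to a number other than $1$. It is enough to achieve $H^1(X_{K_N};\C_\rho)=0$ for each of them.

Let $\Pi_0\subset\Pi$ consist of the elements that are contractible in $\hat M$ and on which $\rho_K$ is trivial. This normal subgroup does not change when $K$ is replaced by $\sigma K$. A meridian is central in $\Pi/\Pi_0$ and acts nontrivially on $\C_\rho$, so $H^1(\Pi/\Pi_0;\C_\rho)=0$. By the inflation--restriction sequence, $H^1(\Pi;\C_\rho)$ injects into $\Hom(\Pi_0,\C)$. Hence there are finitely many elements of $\Pi_0$ such that, for each of our characters, a class vanishing on all of them is zero.

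Project these elements to a link in $M\setminus K$. Its components are contractible in $M$, so it can be changed to an unlink $c$ of $M$ by crossing changes. We perform them along arcs that miss $K$, which preserves the homotopy classes in $M\setminus K$. The value of $\rho_K$ on a lift of a contractible loop depends only on the intersection number of $K$ with a singular spanning disc. So $\rho_K$ is trivial on all components of $q^{-1}(c)$.

For $\xi\in H^1(X';\C_\rho)$ let $U\xi$ and $U'\xi$ be the vectors of its values on the $\mu_i$ and on the $\ell_i$. Then
$$H^1(X_{K_N};\C_\rho)=\ker(U+NU'),\qquad \ker U\cap\ker U'=0.$$
The second equality holds by the choice of $c$.

The class $\xi\cup\bar\xi\in H^2(X';\C)$ vanishes on $[\p X']$. The tori around $q^{-1}(K)$ contribute nothing, because $\C_\rho$ is acyclic on them. The contribution of the other tori shows that the Hermitian product $\langle U\xi,U'\xi\rangle$ is real. Therefore
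$$|U\xi+\sqrt{-1}\,U'\xi|^2=|U\xi|^2+|U'\xi|^2.$$
So $U+NU'$ is injective for $N=\sqrt{-1}$, and hence for all but finitely many $N$.
\end{proof}

The clasp construction in the next lemma is in the spirit of Levine's realization of Alexander polynomials~\cite{Le}.

\begin{lem}\label{clasp}
Suppose that $\delta(\sigma K)\neq0$ for all $\sigma\in G$. Then there are an unknot $c$ as in~\ref{twist} and a loop $g_1\subset M\setminus K$, homotopic to $g$ in $M$, such that up to a unit
$$\delta(\sigma K_N)=\bigl(1+N\kappa(y_\sigma)\bigr)^D\delta(\sigma K),\qquad
\kappa(y)=\kappa_0\pm(y+y^{-1}-my-m^{-1}y^{-1}).$$
Here $y_\sigma$ is the value of $\rho_{\sigma K}$ on the lifts of $g_1$. The integer $\kappa_0$ and the sign do not depend on $\sigma$ or $N$.
\end{lem}

\begin{proof}
Take a thin embedded band that runs once along $g$, with its two ends overlapping, one just above the other. Push a lengthwise ridge of the upper end down through the lower end. The boundary of the band does not cross itself during this move, so it remains an unknot $c$. The band becomes an immersed disc $Q$ with two clasps of opposite signs and a short tunnel between them.

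A regular neighborhood of $Q$ is a handlebody whose spine consists of $g$ and a small circle around the tunnel. Place it in $M\setminus K$ so that this circle is a meridian of $K$. Let $g_1$ and $g_2$ be the loops in $Q$ that change sheets at the two clasps, numbered so that $g_2$ is $g_1$ times a positive meridian. The handlebody lifts to $D$ disjoint copies, and on each of them $\rho_{\sigma K}$ sends $g_1$ to $y_\sigma$ and $g_2$ to $my_\sigma$.

The knot $c$ pierces $Q$ at the four ends of the two clasps. The two ends of one clasp have the same sign and give mutually inverse loops. So the punctured lifts of $Q$ give the relations $\ell_i=\kappa(y_\sigma)\mu_i$ in $H_1(X',\mu;\rho_{\sigma K})$. The integer $\kappa_0$ accounts for the framing of $c$ induced by $Q$.

We now omit the local system from the notation. The pair $(X_K,\mu)$ has Euler characteristic zero, its $H_0$ and $H_3$ vanish, and its $H_1$ is a torsion module. So its $H_2$ is a torsion module too, and maps to zero in $H_2(X_K,X')=R^D$. This gives an exact sequence
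$$0\to R^D\to H_1(X',\mu)\to H_1(X_K,\mu)\to0,$$
in which the $\mu_i$ form a basis of $R^D$. Dividing by the classes $\mu_i+N\ell_i$ we obtain
$$0\to\bigl(R/(1+N\kappa(y_\sigma))\bigr)^D\to H_1(X_{K_N},\mu)\to H_1(X_K,\mu)\to0.$$
Orders of modules are multiplicative in exact sequences, since $R$ is a Dedekind domain or a Noetherian unique factorization domain.
\end{proof}

\subsection{Proof of statements c and d of Theorem~\ref{fine}}\label{proofcd}
In both statements $E=E_1\neq E_0$. By Proposition~\ref{compute}, $M$ is reducible, $E=d\Z$ with $d>0$, and $E/E_0=\Z/\gcd(k_2,\dots,k_r)$. By Proposition~\ref{reduction} it suffices to construct an invariant of finite order on $\cH$, with values in a subgroup of $\cA$, that is fixed by $G_e$ but not by $G$.

\begin{emf}
{\em Proof of statement\/ {\bf c}.}
There is a prime $p$ that divides $k_2,\dots,k_r$ and is such that $\Z/p\subset\cA$.

Suppose that $p$ does not divide $k_1$. By~\ref{epsilon} all elements of $G$ are spherical, so $G_e=\langle S_2,\dots,S_r\rangle$. The invariant $u_1$ of Lemma~\ref{writhe}, taken modulo $p$, is then fixed by $G_e$ but not by $S_1$.

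Now suppose that $p$ divides $k_1$, so that we are in setting $(p)$. The invariant $I$ is fixed by $pG$. Let $G'\subset G$ be the subgroup on which $n_1=0$, and put
$$J(K)=\sum_{\sigma\in G'/pG'}I(\sigma K).$$
This is a nonnegative integer invariant, and it is fixed by every $\sigma$ with $p\mid n_1$.

Let $\chi$ be $\varepsilon$ modulo $pd$. Its image has order $1$ or $p$, because $\varepsilon(G)\subset E=d\Z$. If $\chi\neq0$, take $u$ and $K_1$ from Proposition~\ref{orderone}. If $\chi=0$, put $u=1$ and let $K_1$ be any knot.

{\em Step 1: a knot on whose orbit $J$ is not constant.} Apply Lemma~\ref{nonzero} to $K_1$, with $N$ divisible by $p$. We get a knot $K$ with $J(\sigma K)>0$ for all $\sigma$. If the function $j\mapsto J((jS_1)K)$ is not constant, put $K_2=K$. Otherwise Lemma~\ref{clasp} gives
$$J((jS_1)K_N)=\Nm\bigl(1+N\kappa(\zeta^jy_0)\bigr)^{2D}J(K),$$
and $\zeta^jy_0$ runs over all $p$-th roots of unity.

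The difference $\kappa(1)-\kappa(\zeta^{-1})=\pm2(2-\zeta-\zeta^{-1})$ has nonzero trace. So $\Nm(1+N\kappa(1))^{2D}$ and $\Nm(1+N\kappa(\zeta^{-1}))^{2D}$ have different linear terms as polynomials in $N$. Put $K_2=K_N$ for a large $N$ divisible by $p$.

In either case the function $j\mapsto J((jS_1)K_2)$ is not constant. By~\eqref{congruence} we also have $u(\sigma K_2)\equiv u(\sigma K_1)\pmod p$ for all $\sigma$.

{\em Step 2: passing to values in $\Z/p$.} Let $\mathcal O$ be the set of integer invariants that have finite order modulo every power of $p$. It is a ring, by the Leibniz rule for alternating sums. If an integer invariant has a nonzero multiple in $\mathcal O$, then it belongs to $\mathcal O$. By Lemma~\ref{finite} and the equality $h^{p-1}R=pR$, we have $J\in\mathcal O$. Hence $\binom{J}{p^i}\in\mathcal O$ for all $i$.

By Lucas' theorem, $\binom{J}{p^i}$ modulo $p$ is the $i$-th digit of $J$ in base $p$. So every digit of $J$ is a $\Z/p$-valued invariant of finite order. Let $\eta$ be a digit that is not constant on the knots $(jS_1)K_2$.

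{\em Step 3: averaging over $G_e$.} If $\sigma\in G_e\cap\ker\chi$, then $dn_1=-\varepsilon(\sigma)$ is divisible by $pd$. So $\sigma$ fixes both $\eta$ and $u$. Therefore the finite sum
$$v(K)=\sum_{\sigma\in G_e/(G_e\cap\ker\chi)}\eta(\sigma K)\,u(\sigma K)\in\Z/p$$
is well defined, has finite order, and is fixed by $G_e$. Since $\chi(S_1)=0$, only the term $\sigma=0$ survives for $K=(jS_1)K_2$. Thus $v((jS_1)K_2)=\eta((jS_1)K_2)$, and $v$ is not fixed by $S_1$. \qed
\end{emf}

\begin{emf}
{\em Proof of statement\/ {\bf d}.}
By statement {\bf c} we may assume that $\Z\subset\cA$. We have $k_2=\dots=k_r=0$. If $k_1\neq0$, then as above $u_1$ is fixed by $G_e$ but not by $S_1$.

Otherwise we are in setting $(0)$. Let $I_j(K)\in\Z[s^{\pm1}]$ be the coefficient of $x_0^j$ in $I(K)$. By~\ref{setting0},
$$I_j(\sigma K)=s^{kje(\sigma)}I_j(K).$$
By Lemma~\ref{finite}, the Taylor coefficients of $I_j$ at $s=1$ are integer invariants of finite order. They are all fixed by $G_e$. If $I_j(K)\neq0$ for some $K$ and some $j\neq0$, then one of them is not fixed by $S_1$.

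To find such a knot, use Lemma~\ref{nonzero} to choose $K$ with $\delta(K)\neq0$. The constant term of $I(K)$ is the sum of the squares of the coefficients of $\delta(K)$. So the Laurent polynomial $\sum_jI_j(K)x_0^j$ is nonzero. By Lemma~\ref{clasp}, replacing $K$ by $K_N$ multiplies it by $(1+N\kappa(y_0))^2$, where $y_0=s^ix_0$ for some $i$. For $N\neq0$ this factor contains both $x_0^2$ and $x_0^{-2}$. So the product has a nonzero term with $j\neq0$. \qed
\end{emf}

\subsection{Proofs of Theorem~\ref{main} and of the corollaries}\label{proofmain}

\begin{emf}
{\em Proof of Theorem~\ref{main}.}
Injectivity is a part of Proposition~\ref{reduction}. Loops of diffeomorphisms give framed self-isotopies of every knot, so {\bf c} implies {\bf b}.

If {\bf b} holds, then for each knot $K$ in $\cH/G_e$ all its translates under $E$ are isotopic to $K$. So {\bf a} follows from Proposition~\ref{reduction}.

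Finally suppose that $E\neq E_0$. If $E\neq E_1$, then {\bf a} fails by Theorem~\ref{fine}.{\bf a}. If $E=E_1$, choose a prime $p$ such that $E/E_0$ surjects onto $\Z/p$. Then {\bf a} fails for $\cA=\Z/p$ by Theorem~\ref{fine}.{\bf c}. \qed
\end{emf}

\begin{emf}
{\em Proof of Corollary~\ref{irreducible}.}
Since $E_1=E_0$, statements {\bf a} and {\bf b} of Theorem~\ref{fine} show that $\phi$ is an isomorphism if and only if $E=E_0$. This equality holds if $E=0$ or $M=T^3$, so we exclude these cases.

The center of $\pi$ lies in $Z\cap Z(a)$ for every $a$. So the proof of Lemma~\ref{centralizer} shows that $E_0=0$ outside Case 2(i). Condition {\bf 3} also places us in Case 2(i).

In that case $Z\cong\Z^2$ has a basis $g,f$, where the image of $g$ generates an infinite maximal cyclic subgroup of $\Gamma$. Write $\gamma=g^kf^l$ with $k\neq0$. Then
\begin{equation}\label{seifert}
E=\gcd(k,l)\,e(g\wedge f)\Z,\qquad E_0=k\,e(g\wedge f)\Z.
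\end{equation}
The base has positive genus, because $x\mapsto e(x\wedge f)$ is a nonzero homomorphism $\Gamma\to\Z$. Now $E=E_0$ if and only if $k$ divides $l$, that is, if and only if $\gamma$ is a power of some $gf^j$. This is condition {\bf 3}. \qed
\end{emf}

\begin{emf}
{\em Proof of Corollary~\ref{index}.}
Let $M=F\times S^1$, where $F$ is a closed oriented surface of genus two. Let $g$ be a nonseparating simple loop on $F$ and let $f$ be the fiber. Choose $C$ with $e(g\wedge f)=2$, and put $\gamma=g^kf$ with $k\geq1$. By~\eqref{seifert} we have $[E:E_0]=k$. For $k=1$ all knot types in $\cF$ have index one.

For $k>1$ apply Proposition~\ref{orderone} with $\chi$ equal to $\varepsilon$ modulo $E_0$. If a framed self-isotopy of $K_1$ sweeps out $\sigma$, then $u(\sigma K_1)=u(K_1)$, and so $e(\sigma)\in E_0$. Conversely, every element of $E_0$ is attained on a self-isotopy. By Theorem~\ref{torsor} the index of the framed type of $K_1$ is $k$. \qed
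\end{emf}

\begin{thebibliography}{99}

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, {\em $3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BN} D.~Bar-Natan, {\em On the Vassiliev knot invariants}, Topology 34 (1995).

\bibitem{BP} R.~Benedetti, C.~Petronio, {\em Combed $3$-manifolds with concave boundary, framed links, and pseudo-Legendrian links}, arXiv:math/0001162.

\bibitem{BG} R.~Budney, D.~Gabai, {\em Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem{CCC} P.~Cahn, R.~Chatterjee, V.~Chernov, {\em Pseudo-Legendrian and Legendrian simplicity of links in $3$-manifolds}, arXiv:2512.18185.

\bibitem{CC} P.~Cahn, V.~Chernov, {\em Loose Legendrian and pseudo-Legendrian knots in $3$-manifolds}, J. Symplectic Geom. 18 (2020); arXiv:1405.5725.

\bibitem{Fr} S.~Friedl, {\em Centralizers in $3$-manifold groups}, arXiv:1205.2386.

\bibitem{FT} D.~Fuchs, S.~Tabachnikov, {\em Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

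\bibitem{H1} A.~Hatcher, {\em Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976).

\bibitem{H2} A.~Hatcher, {\em A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983).

\bibitem{Hill} J.~W.~Hill, {\em Vassiliev-type invariants in $J^+$-theory of planar fronts without dangerous self-tangencies}, C. R. Acad. Sci. Paris S\'er. I 324 (1997).

\bibitem{KL} P.~Kirk, C.~Livingston, {\em Type $1$ knot invariants in $3$-manifolds}, Pacific J. Math. 183 (1998).

\bibitem{Ko} D.~Kosanovi\'c, {\em On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

\bibitem{Le} J.~Levine, {\em A characterization of knot polynomials}, Topology 4 (1965).

\bibitem{Sch} R.~Schneiderman, {\em Algebraic linking numbers of knots in $3$-manifolds}, Algebr. Geom. Topol. 3 (2003).

\bibitem{Se} J.-P.~Serre, {\em Trees}, Springer, 1980.

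\bibitem{T1} V.~Tchernov, {\em Finite order invariants of Legendrian, transverse, and framed knots in contact $3$-manifolds}, arXiv:math/9907118.

\bibitem{T2} V.~Tchernov, {\em Vassiliev invariants of Legendrian, transverse, and framed knots in contact three-manifolds}, Topology 42 (2003); arXiv:math/0005002.

\bibitem{T3} V.~Tchernov, {\em Isomorphism of the groups of Vassiliev invariants of Legendrian and pseudo-Legendrian knots}, Compositio Math. 135 (2003), 103--122; arXiv:math/0012065.

\end{thebibliography}

\end{document}
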